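# A rigorous time-length dictionary for the spin-glass phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a correspondence between aging and equilibrium for the Ising Edwards-Anderson model with Gaussian couplings. It holds in every dimension $D\ge2$ and at every positive temperature, with no assumption on the nature of the phase. Local observables at time $t$ agree with those of an equilibrated lattice of size $L$, up to an explicit error. The two-time spatial correlation function tends to the pure-state correlation in one order of limits, and to the correlation of the metastate-averaged state in the other. The limit points of the aging link correlation fill exactly the interval between the equilibrium link overlaps of infinitesimally repelling and infinitesimally attracting replicas. The amplitude of aging therefore equals the discontinuity that signals Replica Symmetry Breaking. The key step is a positivity principle for the link overlap, valid at the level of the free energy.

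## 1. Introduction

Experiments on spin glasses observe a very large sample for a finite time. The competing theories of the spin-glass phase, Replica Symmetry Breaking (RSB) and the droplet picture among them, describe equilibrium. Testing them in the laboratory requires a translation between the two settings.

Alvarez Baños et al. [1], following [2,3], gave such a translation in $D=3$. They matched the spatial correlations of an aging system with those of equilibrated lattices of size $L\le32$, and extrapolated the match to experimental times. This time-length dictionary was later extended to response functions [4] and is now a standard tool [5]. Recent equilibrium simulations use Gaussian couplings [6]. The evidence for the dictionary is numerical.

The analytical results are conditional. Franz, Mézard, Parisi and Peliti [7] related the aging response to the equilibrium overlap distribution, assuming stochastic stability. White and Fisher [8] compared the states visited after a quench with the equilibrium metastate [9]. The two were conjectured to be equivalent in [10] and examined numerically in [10,11]. The closest result is due to Read [12]. He showed that the dynamic and static metastate-averaged states coincide if, among other assumptions, the equilibrium metastate is relatively weakly mixing.

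We obtain the following without such hypotheses:

- A comparison of finite times with finite sizes, with an error bound (Theorem 1).
- The equilibrium values at both ends of the two-time curve measured in [1], at every distance (Theorem 2).
- Our main result: the exact range of the aging link correlation, in terms of the equilibrium free energy of two coupled replicas (Theorem 3).

We use the free energy as a Lyapunov function, as in [13], and Gaussian noise on the couplings, as in [14]. We also use the fact that the couplings, conditioned on a Gibbs sample, have a strongly log-concave law. This was exploited for other purposes in [15,16] and in works cited there. The new steps are Lemma 3 and Proposition 4. The latter is a finite-dimensional, large-deviation relative of Talagrand's positivity principle [17].

Section 2 contains the definitions and the statements. Section 3 develops the estimates, which are applied to spatial correlations in section 4 and to the link overlap in section 5. Section 6 discusses the scope of the results. Two appendices contain the dynamical estimates.

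## 2. Model, observables and results

### 2.1. The model

Fix $D\ge2$ and $T=1/\beta>0$. A periodic lattice of side $L\ge 3$ has $V=L^D$ sites and $N=DV$ links. For a link $e=\langle xy\rangle$ write $s_e=s_xs_y$. The Hamiltonian is
$$\mathcal H=-\sum_eJ_es_e,\qquad s_x=\pm1 .$$
The couplings are independent standard Gaussians, with joint law $\gamma$. We write $\mu_J$ or $\langle\cdot\rangle$ for the Gibbs measure and $F(J)=\ln Z$. The symbol $E_L$ is the average over couplings and spins, and $E$ averages over all the randomness present. Constants $K$ depend only on $D$ and $\beta$, and may change from line to line.

Put $\tau_e=J_es_e$. A *local observable* $g$ depends on the spins and couplings in a finite cube, called its window, and satisfies
$$|g(s,\tau)-g(s',\tau')|\le\sum_xa_x\mathbf 1\{s_x\ne s_x'\}+\sum_eb_e|\tau_e-\tau_e'| .$$
We set $\|g\|=\sum_x a_x+\sum_e b_e$. If $|g|\le1$, the window has $n$ sites, and $g$ is $b$-Lipschitz in each coupling, then $\|g\|\le(2+Db)n$.

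### 2.2. Non-equilibrium correlation functions

On $\mathbb Z^D$, start from independent random spins and update each one at rate one with the heat-bath rule. Let $E_t$ be the average at time $t$. With $f=s_0s_r$, the functions studied in [1] are
$$C(t,t_w)=E[s_0(t_w)s_0(t+t_w)],\qquad C_{2+2}(r;t,t_w)=E[f(t_w)f(t+t_w)] .$$
For a nearest neighbour, written $r=1$, we call the second one $C_{\rm link}(t,t_w)$.

A chain of updates carries information to a given site from distance $R$ within time $t$ with probability at most $(2Dt)^R/R!$, whatever the couplings. Hence all finite-time quantities are limits of their values on periodic lattices of side $M\to\infty$.

We also compare two samples with slightly different couplings. Let
$$J^\delta=e^{-\delta}J+\sqrt{1-e^{-2\delta}}\,J',$$
with $J'$ an independent copy of $J$. Let $u(J)$ be the thermal average of $f$, either at time $t$ or in equilibrium at size $L$. We denote $E[u(J)u(J^\delta)]$ by $C_4^\delta(r,t)$ in the first case and by $C_4^\delta(r;L)$ in the second. For $\delta=0$ these are the usual two-replica functions.

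### 2.3. Equilibrium correlation functions

Lemma 2 below shows that $E_L$ has a limit $E_\infty$. The conditional law of the spins given $J$ in this limit is the metastate-averaged state. Let $f_\Lambda$ be the Gibbs average of $f$ in a box $\Lambda$, with the outer spins as boundary condition. Define
$$\bar u(J)=E_\infty[f\,|\,J],\qquad C_\rho(r)=E\,\bar u^2,\qquad C_{\rm EA}(r)=\lim_{\Lambda\uparrow\mathbb Z^D}E_\infty f_\Lambda^2 .$$
The last limit exists by backward martingale convergence, and is the mean squared correlation inside a pure state. The function $C_\rho$ is the metastate correlation function of [10,11].

### 2.4. The link overlap

For two replicas, let $Q=N^{-1}\sum_es_es_e'$. Following [1], couple them through $Q$ and set
$$\psi(\epsilon)=\lim_{L\to\infty}V^{-1}E\ln\langle e^{\epsilon VQ}\rangle,\qquad Q_\pm=\psi'(0\pm).$$
The limit exists by the usual decomposition into cubes, and $\psi$ is convex. Thus $Q_+$ and $Q_-$ are the link overlaps under infinitesimal attraction and repulsion.

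RSB predicts a discontinuity [18], with $Q_-=\mathrm E(Q|q=0)$ and $Q_+=\mathrm E(Q|q_{\rm EA})$, where $q$ is the spin overlap. The droplet picture predicts $Q_-=Q_+$.

### 2.5. Statement of the results

**Theorem 1.** *For $t\ge2$ and every local observable with a window of side at most $L/2$,*
$$|E_tg-E_Lg|\le K\|g\|\left[(\ln t)^{-1/(D-1)}+L^{-1}\right]^{1/2}.$$

**Theorem 2.** *For every $r$:*

*(a) $\displaystyle\lim_{t\to\infty}\lim_{t_w\to\infty}C_{2+2}(r;t,t_w)=C_{\rm EA}(r)$.*

*(b) $\displaystyle\lim_{t_w\to\infty}\lim_{t\to\infty}C_{2+2}(r;t,t_w)=C_\rho(r)$. In this regime $C(t,t_w)\to0$.*

*(c) For each $\delta>0$, the limits $\lim_{t\to\infty}C_4^\delta(r,t)$ and $\lim_{L\to\infty}C^\delta_4(r;L)$ exist and are equal. Their value tends to $C_\rho(r)$ as $\delta\to0$.*

**Theorem 3.**

*(a) $Q_-=C_\rho(1)$ and $Q_+=C_{\rm EA}(1)$.*

*(b) The set of limit points of $C_{\rm link}(t,t_w)$, as both $t$ and $t_w$ tend to infinity, is exactly $[Q_-,Q_+]$.*

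*(c) If weights $w_L(s,s')\in[0,1]$ satisfy $E\langle w_L\rangle\ge e^{-o(V)}$, every limit point of $E\langle w_LQ\rangle/E\langle w_L\rangle$ lies in $[Q_-,Q_+]$.*

*Part (c), and the inclusion of the limit points in $[Q_-,Q_+]$ in part (b), hold also for $\pm1$ couplings.*

With $w_L=\exp[-V(q-c)^2/2]$, the ratio in (c) is the conditional expectation $\mathrm E(Q|q=c)$ of [1].

## 3. Analytical methods

We write $H(\cdot|\cdot)$ for relative entropy and $\|\cdot\|_2$ for the norm of $L^2(\gamma)$. We use these standard facts.

- **Entropy inequality.** $E_PX\le\ln E_{P'}e^X+H(P|P')$.
- **Transport of spins [19].** A law $P$ on $\{\pm1\}^V$ can be coupled to the uniform law with at most $[V\,H(P|{\rm unif})/2]^{1/2}$ disagreements on average.
- **Transport of couplings [20].** If $\nu\propto e^{-U}$ and ${\rm Hess}\,U\ge1$, any law $P$ can be coupled to $\nu$ with $E|\tau-\tau'|^2\le2H(P|\nu)$.
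- **Gaussian inequalities [21].** The law $\gamma$ satisfies ${\rm Var}\,\phi\le E|\nabla\phi|^2$ and $H\le I/2$, where $H$ and $I$ are the entropy and Fisher information relative to $\gamma$. Along the Ornstein-Uhlenbeck flow $J\mapsto J^\delta$, $dH/d\delta=-I$ and $I$ is non-increasing.

### 3.1. The excess free energy

A *trial state* on a periodic lattice of side $M$ is a law $\rho_J$ for the spins that depends measurably on $J$. We write $E_\rho$ for the average over $J\sim\gamma$ and $s\sim\rho_J$. Its *excess* is
$$h(\rho)=M^{-D}\,E\,H(\rho_J|\mu_J),$$
which is $\beta$ times the mean excess free energy per spin.

For a cube $B$ of side $L<M$, let $J_B$ be the couplings of the links that leave the sites of $B$ in the positive directions. With these couplings, $B$ can itself be regarded as a periodic lattice. Call its Gibbs measure $\mu^B$.

**Lemma 1.**

*(i) For $t\ge2$ and all large $M$,*
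$$M^{-D}E\max_{s(0)}H\big(\text{law of }s(t)\,\big|\,\mu_J\big)\le\Delta(t):=K(\ln t)^{-1/(D-1)} .$$

*(ii) Take any mixture of the measures $\mu_J$ over the couplings outside $J_B$. Its restriction to $B$ is a trial state on $B$ with excess at most $K/L$.*

*(iii) Place $\lfloor M/L\rfloor^D$ disjoint cubes $B$ in the lattice. For fixed couplings $Y$ outside $J_B$, a trial state $\rho$ restricts to a trial state on $B$, with excess $h_{B,Y}$. Then*
$$(L/M)^D\sum_BE\,h_{B,Y}\le h(\rho)+K(1/L+L/M).$$

*Proof.* Part (i) is proved in Appendix A.

For (ii), let $\partial$ be the set of sites on the faces of $B$. Given the spins in $\partial$, the restriction and $\mu^B$ agree. Their relative entropy is therefore at most
$$-\ln\min\mu^B(s_\partial)\le|\partial|\ln2+2\beta\sum_{e\text{ touching }\partial}|J_e| ,$$
where the sum runs over links of the periodic lattice $B$. The mean is at most $KL^{D-1}$.

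For (iii), let $\pi$ be the product of the $\mu^B$ and of the uniform law on the remaining sites. The Hamiltonians of $\pi$ and $\mu_J$ differ on at most $KM^D(1/L+L/M)$ links. So $E\max|\ln(\mu_J/\pi)|$ obeys a bound of the same form. Since $\pi$ is a product, $\sum_BH(\rho_J|_B\,|\,\mu^B)\le H(\rho_J|\pi)$, and (iii) follows. ∎

### 3.2. From the free energy to local observables

**Lemma 2.** *The averages $E_L$ converge on local observables to a limit $E_\infty$. For windows of side at most $L/2$,*
$$|E_Lg-E_\infty g|\le K\|g\|L^{-1/2}.\tag{1}$$
*Let $\rho$ be a trial state on a lattice of side $M$. Let $g_x$ be observables whose windows and constants $a,b$ are the translates by $x$ of those of $g$, with window side at most $M/2$. Then*
$$M^{-D}\sum_x|E_\rho g_x-E_\infty g_x|\le K\|g\|\,[h(\rho)+1/M]^{1/2}.\tag{2}$$

*Proof.* For fixed $s$, the gauge transformation $J\mapsto\tau$ preserves $\gamma$ and $F$. In equilibrium, therefore, $s$ is uniform and independent of $\tau$, and $\tau$ has density
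$$\nu(\tau)\propto\exp\Big[-\tfrac12|\tau|^2+\beta\sum_e\tau_e-F(\tau)\Big].\tag{3}$$
Since $F$ is convex, ${\rm Hess}(-\ln\nu)\ge1$.

The joint law of $(s,\tau)$ under $\rho$ has entropy $Vh$ relative to ${\rm unif}\otimes\nu$, where $V=M^D$. By the chain rule, this is the entropy of the spin marginal plus the mean entropy of $\tau$ given $s$. Transport first the spins, and then $\tau$ conditionally on $s$. The resulting coupling with equilibrium satisfies
$$\sum_xP(s_x\ne s'_x)\le V\sqrt{h/2},\qquad\sum_eE|\tau_e-\tau_e'|\le V\sqrt{2Dh}.$$
Consequently
$$M^{-D}\sum_x|E_\rho g_x-E_Mg_x|\le\|g\|\sqrt{2Dh}.\tag{4}$$

Apply (4) to the restriction of $\mu_J$ to a cube of side $L<M$, using Lemma 1(ii). At least $(L/2)^D$ translates of the window lie in the cube. Translation invariance then gives $|E_Mg-E_Lg|\le K\|g\|L^{-1/2}$. The laws are tight because the couplings are Gaussian. This proves convergence and (1), and (2) follows from (1) and (4). ∎

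### 3.3. Locality after smoothing

A thermal average may depend on very distant couplings. We show that this dependence is removed by any amount of noise on the couplings.

Put $U_\delta\phi(J)=E[\phi(J^\delta)|J]$. This is a self-adjoint contraction semigroup on $L^2(\gamma)$. Gaussian integration by parts gives the pointwise bound
$$|\nabla U_\delta\phi|\le\kappa\sup|\phi|,\qquad\kappa=(e^{2\delta}-1)^{-1/2}.\tag{5}$$

Let $\Lambda_W$ be the cube of half-side $W\ge|r|$ centred at the origin. Let $\bar u_W$ be the conditional expectation of $\bar u$ given the couplings in $\Lambda_W$. A subscript $x$ denotes translation by $x$.

**Lemma 3.** *Fix $\delta>0$ and $W$. Along any sequence of trial states with $M\to\infty$ and $h\to0$, the functions $u_x(J)=\rho_J(f_x)$ satisfy*
$$\limsup\;M^{-D}\sum_x\|U_\delta(u_x-\bar u_{W,x})\|_2^2\le2\|\bar u-\bar u_W\|_2 .$$

*Proof.* Put $d_x=u_x-\bar u_{W,x}$ and $w_x=U_{2\delta}d_x$. We must bound the spatial average of $E[d_xw_x]$. We have $|d_x|,|w_x|\le2$ and, by (5), $|\nabla w_x|\le2\kappa$.

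Fix an integer $n$. Choose scales $W=W_1<\dots<W_{n+1}$ such that $W_{j+1}\ge4W_j+2$ and
$$(1+\kappa)\,W_j^D\,W_{j+1}^{-1/2}\le1/n .$$
The $n$ shells of links in $\Lambda_{W_{j+1}}$ but not in $\Lambda_{W_j}$ are disjoint. For each trial state, one of them therefore satisfies
$$M^{-D}\sum_x\ \sum_{e\in x+\text{shell }j}E(\partial_ew_x)^2\le4\kappa^2/n .\tag{6}$$

Place cubes $B$ of side $L=W_{j+1}$ as in Lemma 1(iii). Call $x$ good if $x+\Lambda_{W_j}$ lies in one of them. The other sites form a fraction at most $K(1/n+L/M)$ of the lattice.

For good $x$, let $\tilde w_x$ be the average of $w_x$ over the couplings of $J_B$ outside $x+\Lambda_{W_j}$. These couplings all belong to the shell in (6). By the Gaussian variance inequality, replacing $w_x$ by $\tilde w_x$ changes the spatial average of $E[d_xw_x]$ by at most $4\kappa/\sqrt n$.

Now fix the couplings $Y$ outside $J_B$. Then $f_x\tilde w_x$ is a local observable with window $x+\Lambda_{W_j}$ and norm at most $K(1+\kappa)W_j^D$. Apply (2) on $B$, and average over $Y$ and $B$ using Lemma 1(iii) and Jensen's inequality. This gives
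$$\limsup\;M^{-D}\sum_{x\text{ good}}\big|E[u_x\tilde w_x]-E[\bar u_{W_j,x}\tilde w_x]\big|\le K/n .$$
What remains of $E[d_x\tilde w_x]$ is
$$E[(\bar u_{W_j,x}-\bar u_{W,x})\tilde w_x]\le2\|\bar u-\bar u_W\|_2 .$$
The bounds are uniform over the finitely many values of $j$. Letting $n\to\infty$ finishes the proof. ∎

## 4. Non-equilibrium vs. equilibrium

**Proof of Theorem 1.** On a large periodic lattice, the law of $s(t)$ is a trial state with excess at most $\Delta(t)$. This follows from Lemma 1(i) and the convexity of $H$. Apply (2) to the translates of $g$, let $M\to\infty$, and combine with (1). ∎

**Proof of Theorem 2.** Part (a) follows from Theorem 1 and reversibility, as shown in Appendix B.

For (b), fix $t_w$. Let $\xi$ collect the initial spins and the random numbers used up to time $t_w$. Then $a=f(t_w)$ is a bounded function of $(J,\xi)$.

Given $\zeta>0$, take the conditional expectation of $a$ on a large window and apply $U_\delta$ with small $\delta$. This gives a function $a'$ with $|a'|\le1$ and $E|a-a'|\le\zeta$. It is local, and Lipschitz in the couplings uniformly in $\xi$.

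For each fixed $\xi$, the law of $s(t+t_w)$ is a trial state with excess at most $\Delta(t)$. This is where we need the maximum over initial conditions in Lemma 1(i). Apply (2) to the translates of $a'f$, average over $\xi$, and let $M\to\infty$:
$$\big|E[a'f(t+t_w)]-E[a'\bar u]\big|\le K'\,\Delta(t)^{1/2},$$
where $K'$ depends on $a'$ and $r$ but not on $t$. Letting $t\to\infty$ and then $\zeta\to0$, we obtain
$$\lim_{t\to\infty}C_{2+2}(r;t,t_w)=E[a\bar u]=E_{t_w}[f\bar u].$$

Approximate $\bar u$ in $L^1(\gamma)$ by bounded local Lipschitz functions. Theorem 1 then shows that $E_{t_w}[f\bar u]\to E_\infty[f\bar u]=C_\rho(r)$. The same argument with $f=s_0$, for which $\bar u=0$ by spin inversion, gives $C(t,t_w)\to0$.

For (c), note that $C_4^\delta=\|U_{\delta/2}u\|_2^2$. Equilibrium states have zero excess, and aging states have excess at most $\Delta(t)$. Both are translation invariant. Lemma 3 with $W\to\infty$ shows that both families converge to $\|U_{\delta/2}\bar u\|_2^2$. As $\delta\to0$, this tends to $\|\bar u\|_2^2=C_\rho(r)$. ∎

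## 5. The link overlap

In this section $f$ is a link variable. The link directions are equivalent under $E_\infty$.

A *pair state* is a law for $(s,s')$ that depends on $J$. Its excess is $h=V^{-1}E\,H(\cdot\,|\,\mu_J\otimes\mu_J)$. Two examples matter.

The first is the ensemble $\langle\cdot\rangle_\epsilon$ weighted by $e^{\epsilon VQ}$. It has $h\le2|\epsilon|$, and convexity gives
$$Q_+\le\liminf_{M\to\infty}E\langle Q\rangle_\epsilon\quad(\epsilon>0),\qquad Q_-\ge\limsup_{M\to\infty}E\langle Q\rangle_\epsilon\quad(\epsilon<0).\tag{7}$$

The second is the aging pair $(s(t_w),s(t+t_w))$. By the chain rule and Lemma 1(i), it has $h\le\Delta(t_w)+\Delta(t)$.

### 5.1. Attracting replicas

We first prove
$$Q_+\le C_{\rm EA}(1).\tag{8}$$
Fix a box $\Lambda$. In the coupled ensemble, condition on both replicas outside $\Lambda$. Their law inside has density between $e^{-K\epsilon|\Lambda|}$ and $e^{K\epsilon|\Lambda|}$ with respect to the product of the two Gibbs measures. Hence
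$$E\langle f(s)f(s')\rangle_\epsilon\le E\langle f_\Lambda(s)f_\Lambda(s')\rangle_\epsilon+e^{K\epsilon|\Lambda|}-1\le E\langle f_\Lambda(s)^2\rangle_\epsilon+e^{K\epsilon|\Lambda|}-1 .$$

Each replica is a translation-invariant trial state with excess at most $2\epsilon$. By (2), the right side tends to $E_\infty f_\Lambda^2$ when $M\to\infty$ and then $\epsilon\to0$. Use (7) and let $\Lambda\uparrow\mathbb Z^D$ to obtain (8).

### 5.2. Repelling replicas

Two independent samples of the metastate-averaged state have link overlap $C_\rho(1)$. The next result says that no smaller value is possible without an extensive cost in free energy.

**Proposition 4.** *Along any sequence of pair states with $M\to\infty$ and $h\to0$,*
$$\liminf E\,Q\ge C_\rho(1).$$

*Proof.* Write $s\cdot s'=\sum_es_es_e'$ and $m(J)=(\langle s_e\rangle)_e$, so that $\nabla F=\beta m$. For $\eta>0$, let $J-\eta s$ denote the couplings $J_e-\eta s_e$.

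*Step 1: decorrelating the couplings weakens the repulsion.* Let $J$ and $\hat J$ have law $\gamma$, with correlation $\vartheta$ on each link. Draw $s$ from $\mu_J$ and set
$$\Psi(\vartheta)=E\,F(\hat J-\eta s)-E\,F(J).$$
For $\vartheta=1$ this is a quenched potential of the Franz-Parisi type [18].

Under the Gaussian expectation, differentiation in $\vartheta$ acts as $\sum_e\partial_{J_e}\partial_{\hat J_e}$. Also $\partial_{J_e}\mu_J(s)=\beta(s_e-m_e(J))\mu_J(s)$. With $\tilde s$ an independent sample of $\mu_J$, we find
$$\Psi'(\vartheta)=\frac{\beta^2}{2}\,E\Big[(s-\tilde s)\cdot\big(m(\hat J-\eta s)-m(\hat J-\eta\tilde s)\big)\Big]\le0 .$$
The sign holds because $\beta m$ is the gradient of a convex function, and its two arguments differ by $-\eta(s-\tilde s)$.

Using the convexity of $F$ once more, for every $\delta>0$,
$$\Psi(1)\le\Psi(e^{-\delta})\le-\eta\beta NA,\qquad A:=N^{-1}E\big[s\cdot m(J^\delta-\eta s)\big].\tag{9}$$

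*Step 2: the overlap at positive $\delta$.* We claim that
$$\lim_{\eta\to0}\limsup_{M\to\infty}\big|A-E[\bar u\,U_\delta\bar u]\big|=0 .\tag{10}$$

Put $\eta'=\eta e^\delta\le1$ and $X=J-\eta's$. Run the Ornstein-Uhlenbeck flow from $X$ for a time $\delta/2$, and call the result $Y$. A further time $\delta/2$ produces $J^\delta-\eta s$. Therefore
$$A=N^{-1}\sum_eE[s_e\,v_e(Y)],\qquad v=U_{\delta/2}m .$$

We first show that $Y$ is nearly Gaussian on any fixed cube, even given all its other entries. In the variables $(s,\tau)$, passing from $J$ to $X$ subtracts $\eta'$ from every $\tau_e$. By (3), $|\partial_e\ln\nu|\le|\tau_e|+2\beta$. The shifted law thus has entropy at most $KN\eta'$ relative to $\nu$. Forgetting $s$ gives
$$H(\text{law of }X\,|\,\gamma)\le KN\eta' .$$

The Fisher information of $Y$ is then at most $KN\eta'/\delta$. By translation invariance, the coordinates $Y_B$ of a cube of side $L$ contribute at most $KL^D\eta'/\delta$ to it. Apply $H\le I/2$ to the conditional law of $Y_B$, and then Pinsker's inequality. We find that replacing $Y_B$ by fresh independent Gaussians changes the law of $Y$ by at most
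$$K(L^D\eta'/\delta)^{1/2}\tag{11}$$
in total variation.

Make this replacement, and fix the value $y$ of $Y$ outside $B$. The operator $U_{\delta/2}$ factorises into an inner and an outer part. The outer part turns the Gibbs measure into a mixture over outer couplings. By Lemma 1(ii), its restriction to $B$ is a trial state with excess at most $K/L$, uniformly in $y$ and $M$. For links $e$ inside $B$, $v_e$ is the inner part applied to the link correlation of that trial state.

Lemma 3 applies to any sequence of such states with $L\to\infty$. It therefore bounds the average over $B$ of $E(v_e-U_{\delta/2}\bar u_{W,e})^2$ by $2\|\bar u-\bar u_W\|_2+o(1)$, uniformly in $y$ and $M$.

Undo the replacement using (11). Take $M\to\infty$, then $\eta\to0$, then $L\to\infty$. By translation invariance,
$$\limsup_{\eta\to0}\limsup_{M\to\infty}E\big(v_e(Y)-U_{\delta/2}\bar u_{W,e}(Y)\big)^2\le2\|\bar u-\bar u_W\|_2 .\tag{12}$$

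The function $U_{\delta/2}\bar u_W$ is local and Lipschitz. Each entry of $Y$ differs from that of $J^{\delta/2}$ by at most $\eta'$. Hence, as $M\to\infty$ and $\eta\to0$,
$$E\big[s_e\,U_{\delta/2}\bar u_{W,e}(Y)\big]\to E_\infty[f\,U_\delta\bar u_W]=E[\bar u\,U_\delta\bar u_W].$$
Together with (12), letting $W\to\infty$ proves (10).

*Step 3: comparison with a pair state.* Take a pair state with excess $h$. By the chain rule, both the law of $s$ and the conditional law of $s'$ given $s$ have mean entropy at most $Vh$ relative to $\mu_J$. The entropy inequality for $s'$, at fixed $J$ and $s$, gives
$$-\eta\beta N\,EQ\le E\big[F(J-\eta s)-F(J)\big]+Vh .$$

By gauge invariance, the bracket equals $F(\tau-\eta\mathbf 1)-F(\tau)$, where $\tau_e=J_es_e$. This is a $2\beta\sqrt N$-Lipschitz function of $\tau$, and its mean under $\nu$ is $\Psi(1)$. Transporting the law of $\tau$ to $\nu$ changes the mean by at most $2\beta\sqrt{2NVh}$. With (9), we obtain
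$$EQ\ge A-K(h+\sqrt h)/\eta .$$

Take the limit along the sequence, then let $\eta\to0$ using (10), and finally let $\delta\to0$. Since $E[\bar u\,U_\delta\bar u]\to C_\rho(1)$, the proposition follows. ∎

Apply Proposition 4 to the coupled ensembles with $\epsilon\uparrow0$. By (7),
$$Q_-\ge C_\rho(1).\tag{13}$$

### 5.3. The range of aging

**Proof of Theorem 3.** Apply the entropy inequality to the aging pair and let $M\to\infty$. For every real $\epsilon$,
$$\epsilon\,C_{\rm link}(t,t_w)\le\psi(\epsilon)+\Delta(t_w)+\Delta(t).\tag{14}$$
Let $t,t_w\to\infty$ and then $\epsilon\to0\pm$. All limit points of $C_{\rm link}$ lie in $[Q_-,Q_+]$.

By Theorem 2, $C_\rho(1)$ and $C_{\rm EA}(1)$ are limit points. Hence $Q_-\le C_\rho(1)$ and $C_{\rm EA}(1)\le Q_+$. With (8) and (13), this proves (a).

Now let $Q_-<c<Q_+$. By Theorem 2, there are arbitrarily large $t_1$ and $t_w$ with
$$C_{\rm link}(t_1,t_w)>c>\lim_{t\to\infty}C_{\rm link}(t,t_w).$$
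Since $C_{\rm link}$ is continuous in $t$, it equals $c$ at some $t>t_1$. This completes (b).

For (c), let $E^w$ refer to the law of $(J,s,s')$ reweighted by $w_L$. Its entropy relative to the unweighted law is at most $-\ln E\langle w_L\rangle=o(V)$. Put $G(J)=\ln\langle e^{\epsilon VQ}\rangle$. Since $E\langle e^{\epsilon VQ-G}\rangle=1$, the entropy inequality gives
$$\epsilon V\,E^wQ\le E^wG+o(V).$$

We have $|\partial_eG|\le4\beta$, so $G$ is sub-Gaussian with variance proxy $KV$. A second use of the entropy inequality gives $E^wG\le EG+o(V)$. Every limit point $Q^*$ thus satisfies $\epsilon Q^*\le\psi(\epsilon)$ for all $\epsilon$, which proves (c).

For $\pm1$ couplings, Appendix A is unchanged, and the sub-Gaussian bound follows from the bounded-differences inequality. Hence (14) and the proof of (c) remain valid. ∎

### 5.4. Link response

Let $\chi(t)$ be the mean derivative of the thermal average of $s_e(t)$ with respect to $J_e$. It is the response to a perturbation applied from the moment of the quench.

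Gaussian integration by parts gives $\chi(t)=E_t\tau_e$ in the dynamics, and $E_L\tau_e=\beta(1-E\langle Q\rangle)$ in equilibrium at size $L$. Theorem 1 with $g=\tau_e$ yields, for $L\ge4$,
$$\big|T\chi(t)-1+E\langle Q\rangle\big|\le K\left[(\ln t)^{-1/(D-1)}+L^{-1}\right]^{1/2}.$$

Let $x(Q)$ be any limit point of the cumulative distribution of the equilibrium link overlap. Theorem 3(c), applied to indicator functions, shows that this distribution is carried by $[Q_-,Q_+]$. Therefore
$$\lim_{t\to\infty}T\chi(t)=1-Q_++\int_{Q_-}^{Q_+}x(Q)\,dQ .$$
This is the integrated form of the relation of [7] for the link overlap. It holds at every temperature, without assuming stochastic stability.

## 6. Conclusions

For Gaussian couplings, Theorems 2 and 3 give the exact identity
$$\lim_{t\to\infty}\lim_{t_w\to\infty}C_{\rm link}-\lim_{t_w\to\infty}\lim_{t\to\infty}C_{\rm link}=\psi'(0+)-\psi'(0-).$$
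The left side is measured entirely out of equilibrium. The right side is the equilibrium discontinuity that RSB predicts and the droplet picture excludes.

If the discontinuity vanishes, the aging curve and the conditional equilibrium curve for the link overlap converge to the same constant. If it does not, aging sweeps the whole coexistence interval and asymptotically never leaves it. For the $\pm1$ model of [1] we obtain one implication: two distinct limit points of the aging link correlation force an equilibrium discontinuity.

Several questions remain open:

- We have not decided whether $Q_-<Q_+$ in $D=3$.
- When the interval is non-trivial, we identify its ends and the dynamical range. We do not prove that the two curves agree point by point at $q=C(t,t_w)$.
- The equalities are proved for Gaussian couplings only, because they rely on (3).
- Theorem 1 pairs $t$ with $L\sim(\ln t)^{1/(D-1)}$, which reflects the worst possible barriers. It neither confirms nor replaces the empirical estimate $L\approx110$ for one hour [1].

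## Appendix A. Decay of the excess free energy

We prove Lemma 1(i) by the block and canonical-path methods of [22]. Fix $J$ and the initial configuration. Let $\phi$ be the density at time $t$ with respect to $\mu=\mu_J$, and put $H(t)=\mu(\phi\ln\phi)$. Subscripts $x$ and $B$ denote Gibbs averages over those spins, conditional on the rest.

The inequality $(a-b)(\ln a-\ln b)\ge4(\sqrt a-\sqrt b)^2$ gives
$$-H'(t)\ge\sum_x\mu\big[{\rm Var}_x\sqrt\phi\big].\tag{A.1}$$

**Decomposition into boxes.** Partition the lattice, of side $M\ge2\ell$, into boxes $B$ with sides between $\ell$ and $2\ell$, at least two in each direction. Let $S$ be the sum of $|J_e|$ over the links joining different boxes.

Deleting these links gives a product measure and changes $\ln\mu$ by at most $2\beta S$. Relative entropy with respect to a product measure is at most the sum of the conditional relative entropies of the factors. Restoring the boundary links in each term costs at most $4\beta S$ in total. Thus
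$$H(t)\le6\beta S+\sum_B\mu[{\rm Ent}_B\,\phi],\tag{A.2}$$
where ${\rm Ent}_B\,\phi=\mu_B(\phi\ln\phi)-\mu_B(\phi)\ln\mu_B(\phi)$.

**One box.** Put $a_B=|B|\ln2+2\beta\sum_{e\text{ touching }B}|J_e|$. Every configuration in $B$ has conditional probability at least $e^{-a_B}$. Consequently
$${\rm Ent}_B\,\phi\le a_B\,\mu_B(\phi),\qquad{\rm Ent}_B\,\phi\le(2+a_B)\,{\rm Var}_B\sqrt\phi .\tag{A.3}$$
The second bound follows from the inequality ${\rm Ent}\,g^2\le\frac{\ln(1/p-1)}{1-2p}{\rm Var}\,g$ of [23], where $p$ is the smallest probability.

Order the sites $x_1,\dots,x_n$ of $B$ lexicographically. For each $k$, split them into the sites before $x_k$, the site $x_k$, and the sites after it. At most $K\ell^{D-1}$ links of $B$ join different parts. Let $w_B$ be the maximum over $k$ of the sum of $|J_e|$ on these links.

Take two independent samples of $\mu_B$, and turn the first into the second one site at a time. If the links just described are deleted at step $k$, that step is exactly a heat-bath update of $x_k$ in equilibrium. Deleting them for the two samples, and restoring them in the resulting conditional variance, costs a factor at most $e^{6\beta w_B}$. The Cauchy-Schwarz inequality then gives, for any $g$,
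$${\rm Var}_B\,g\le|B|\,e^{6\beta w_B}\sum_{x\in B}\mu_B[{\rm Var}_x\,g].\tag{A.4}$$

**Conclusion.** Call $B$ good if $a_B\le K\ell^D$ and $w_B\le K\ell^{D-1}$. For large $K$, Chernoff's bound shows that a box is bad with probability at most $Ke^{-\ell}$.

Use the first bound in (A.3) for bad boxes. For good boxes use the second one, together with (A.4). By (A.1) and (A.2),
$$H(t)\le R-e^{K\ell^{D-1}}H'(t),\qquad R=6\beta S+\sum_{B\text{ bad}}a_B,\qquad ER\le KM^D/\ell .$$

Since $H$ is decreasing, integration over $[0,t]$ gives
$$H(t)\le R+e^{K\ell^{D-1}}H(0)/t .$$
For every initial configuration, $H(0)\le M^D\ln2+2\beta\sum_e|J_e|$. Choose the largest $\ell$ with $e^{K\ell^{D-1}}\le\sqrt t$. This proves Lemma 1(i) for large $t$, and $H(t)\le H(0)$ covers the remaining times. ∎

## Appendix B. The plateau

Let $S_t$ be the heat-bath semigroup for the couplings $J$. By the Markov property, $C_{2+2}(r;t,t_w)=E_{t_w}[fS_tf]$.

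The finite-speed bound of section 2.2 shows that $fS_tf$ is a uniform limit of bounded continuous local functions of $(J,s)$. Theorem 1 therefore gives
$$\lim_{t_w\to\infty}C_{2+2}(r;t,t_w)=E_\infty[fS_tf].$$

The local Gibbs equations pass to the limit $L\to\infty$. Hence, for almost every $J$, the conditional law $\bar\rho$ of the spins under $E_\infty$ is a Gibbs state. Every Gibbs state is reversible for the dynamics, with Dirichlet form $\sum_x\bar\rho[{\rm Var}_x\,g]$ [24].

By the spectral theorem, $S_tf$ converges in $L^2(\bar\rho)$ to some $f^*$, and its Dirichlet form tends to zero. So $f^*$ is unchanged by every single spin flip, and is measurable with respect to the tail of the spins.

For a tail event $\mathcal A$ of positive probability, $\bar\rho(\cdot|\mathcal A)$ is again a Gibbs state, hence stationary. Thus $\bar\rho(f^*\mathbf 1_{\mathcal A})=\bar\rho(f\mathbf 1_{\mathcal A})$. It follows that
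$$f^*=\bar\rho(f\,|\,\text{tail})=\lim_{\Lambda\uparrow\mathbb Z^D} f_\Lambda .$$
By dominated convergence, $E_\infty[fS_tf]\to E_\infty[(f^*)^2]=C_{\rm EA}(r)$. This proves Theorem 2(a). ∎
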